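# Stationary focusing mean field games without smallness of the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** For couplings growing at a rate between the mass-critical and the Sobolev-critical exponents, Cirant proved that the stationary focusing mean field game on the torus has a regular solution if the coupling is small. We remove the smallness condition. In the whole Sobolev-subcritical range, and for every potential, there is a solution for almost every coupling strength, and there are infinitely many if the growth is mass-supercritical. For two classes of power couplings there are infinitely many solutions for every strength. A mass-critical example shows that in general "almost every" cannot be replaced by "every".

## 1. Introduction

On $\mathbb T^N=\mathbb R^N/\mathbb Z^N$, for $\kappa>0$, consider

$$
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=V(x)-\kappa f(m),\\
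-\Delta m-\operatorname{div}(m\nabla H(\nabla u))=0,\qquad m>0,\quad \int m=1 .
\end{cases}\tag{$P_\kappa$}
$$

A *solution* is a triple with $u\in C^2$, $\lambda\in\mathbb R$, and $m\in W^{1,p}$ for all $p<\infty$. Throughout, $V\in C^1(\mathbb T^N)$, $H\in C^1(\mathbb R^N)$, and for some $\gamma>1$,

$$
\begin{gathered}
C_H^{-1}|p|^\gamma-C_H\le H(p)\le C_H(|p|^\gamma+1),\qquad |\nabla H(p)|\le C_H(|p|^{\gamma-1}+1),\\
p\cdot\nabla H(p)-H(p)\ge C_H^{-1}|p|^\gamma-C_H .
\end{gathered}\tag{H}
$$

We do not assume that $H$ is convex. Put $\gamma'=\gamma/(\gamma-1)$, $\alpha_1=\gamma'/N$ and $\alpha_2=\gamma'/(N-\gamma')$, with $\alpha_2=\infty$ if $\gamma'\ge N$. The coupling $f\in C([0,\infty))\cap C^1((0,\infty))$ is focusing and Sobolev-subcritical:

$$
f\text{ is nondecreasing},\qquad 0\le f(s)\le C_f(1+s^\alpha),\qquad 0<\alpha<\alpha_2. \tag{F}
$$

### Previous results

Cirant [1, Theorem 1.1] proved existence for every $\kappa$ if $\alpha<\alpha_1$, and for **small** $\kappa$ if $\alpha_1\le\alpha<\alpha_2$. For the Neumann problem, Cirant, Cosenza and Verzini [2] obtained local minimizers and reached $\alpha=\alpha_2$, again assuming smallness whenever $\alpha\ge\alpha_1$. Neither result requires $f$ to be monotone.

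On $\mathbb R^N$, Cesaroni and Cirant [3] treated $\alpha<\alpha_1$. Cirant, Kong, Wei and Zeng [4] treated $\alpha=\alpha_1$, where minimizers exist below a critical mass. Kong, Tong and Zeng [5] found a mountain-pass solution for $\alpha_1<\alpha<\alpha_2$ in the scale-invariant problem with $V\equiv0$. For quadratic $H$, Pellacci, Pistoia, Vaira and Verzini [6] constructed concentrating solutions, which have small mass in the mass-supercritical case.

I know of no earlier existence result for $(P_\kappa)$ with mass-supercritical growth, general $V$ and large $\kappa$, even for quadratic $H$.

### New results

**Theorem A.** *Assume (H) and (F). Then $(P_\kappa)$ has a solution for almost every $\kappa\in(0,\infty)$. If moreover*

$$\limsup_{s\to\infty}f(s)\,s^{-\gamma'/N}=\infty,\tag{1}$$

*then for almost every $\kappa$ it has a sequence of solutions with $\int m_if(m_i)\to\infty$.*

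**Theorem B.** *Assume (H), and let $f(s)=s^\alpha$ with $\alpha_1<\alpha<\alpha_2$. Suppose that either*

1. *$p\cdot\nabla H(p)-\gamma H(p)=o(|p|^\gamma)$ as $|p|\to\infty$, and $(N-1)\alpha<\gamma'$; or*
2. *$H(p)=|p|^2/2$.*

*Then for **every** $\kappa>0$, $(P_\kappa)$ has a sequence of solutions with $\int m_i^{1+\alpha}\to\infty$.*

**Theorem C.** *Let $N=1$, $H(p)=p^2/2$, $f(s)=s^2$ and $V=A(1-\cos2\pi x)$. If $A$ is large, then $(P_\kappa)$ has no solution for $\kappa=3\pi^2/2$.*

Thus the exceptional set in the existence statement of Theorem A can be nonempty, and Theorem B fails at $\alpha=\alpha_1$. We do not decide whether exceptional values occur for $H=|p|^\gamma/\gamma$ when $\gamma\ne2$ and $\gamma'/(N-1)\le\alpha<\alpha_2$. In that range we prove only Theorem A.

### Method and notation

Set $\beta=1+\alpha$ and $q=\beta/\alpha$. These are conjugate exponents, and

$$\alpha<\alpha_2\iff \gamma'q>N.\tag{2}$$

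Since $m$ is a probability density, $V$ is a *bounded* perturbation of a translation-invariant functional. If all sublevel sets were topologically trivial, the equivariant min-max levels of dimension about $n^N$ would be $O(n^N)$. We show that they are at least of order $n^{\gamma'q}$, contradicting (2).

This adapts perturbation from symmetry [7] to the translation group. The lower bound by equidistribution is in the spirit of the width estimates of Gromov and Guth [8]. We also use the monotonicity trick of Struwe and Jeanjean [9].

Adding a constant to $V$ only changes $\lambda$, so in Sections 2–6 we assume $V\ge C_H+1$.

We use two standard facts. First, for $b\in L^\infty$, the equation $-\Delta\pi-\operatorname{div}(b\pi)=0$ has a unique probability solution $\pi_b$ on the torus. It is positive, with $W^{1,p}$ norms controlled by $\|b\|_\infty$ [10, Ch. II.4]. Second, by Harnack's inequality [11, Theorem 8.20], a nonnegative solution in $B_r(x)$ with $r|b|\le K$ satisfies

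$$\pi(x)\le C(K)\,r^{-N/s}\|\pi\|_{L^s(B_r(x))},\qquad s\ge1.\tag{3}$$

## 2. Estimates

For $L\ge1$ let $H_L(p)=L^{-\gamma'}H(L^{\gamma'-1}p)$. These Hamiltonians satisfy (H) uniformly, with additive constants that tend to $0$ as $L\to\infty$.

**Lemma 1.** *Let $L_i,R_i\to\infty$. Let $v_i\in\bigcap_{p<\infty} W^{2,p}_{\rm loc}(B_{R_i})$ satisfy $|\nabla v_i|\le C$ and $-\Delta v_i+H_{L_i}(\nabla v_i)\to0$ in $L^\infty_{\rm loc}(\mathbb R^N)$. Then $\nabla v_i(0)\to0$.*

*Proof.* Along subsequences, $H_{L_i}$ converges locally uniformly to a locally Lipschitz $H_\infty\ge C_H^{-1}|p|^\gamma$, and $v_i-v_i(0)\to v$ in $C^1_{\rm loc}$, where $\Delta v=H_\infty(\nabla v)$.

Suppose $s=\sup|\nabla v|>0$. Replacing $v$ by a limit of translates, we may assume $\nabla v(0)=se$ with $|e|=1$. The function $w=\partial_ev\in W^{2,p}_{\rm loc}$ satisfies $|\Delta w|\le C|\nabla w|$ and attains its maximum at $0$. The strong maximum principle gives $w\equiv s$. Hence $\nabla v\equiv se$ and $H_\infty(se)=0$, a contradiction. ∎

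**Lemma 2.** *For $g\in L^\infty(\mathbb T^N)$ there is a unique pair $(u_g,\Lambda(g))\in\bigcap_{p<\infty}W^{2,p}\times\mathbb R$ such that*

$$-\Delta u_g+H(\nabla u_g)+\Lambda(g)=g,\qquad \textstyle\int u_g=0.$$

*Put $m_g=\pi_{\nabla H(\nabla u_g)}$ and $E(g)=\int|\nabla u_g|^\gamma m_g$. Then:*

* (a) *$\Lambda$ is nondecreasing, $\Lambda(g+c)=\Lambda(g)+c$ for constants $c$, and $\|\nabla u_g\|_\infty^\gamma\le C(1+\|g\|_\infty)$.*
* (b) *If $g_i\to g$ weakly-$*$, then $(\Lambda(g_i),u_{g_i},m_{g_i})\to(\Lambda(g),u_g,m_g)$ in $\mathbb R\times C^1\times C^0$.*
* (c) *$\frac d{dt}\Lambda(g+th)=\int h\,m_{g+th}$ for $h\in L^\infty$.*
* (d) *$\Lambda(g)\ge\int gm_g+C_H^{-1}E(g)-C_H$.*

*Proof.* The difference of solutions for $g_1$ and $g_2$ solves a linear equation with drift $b=\int_0^1\nabla H(t\nabla u_1+(1-t)\nabla u_2)\,dt$. Testing with $\pi_b$ gives

$$\lambda_1-\lambda_2=\int(g_1-g_2)\pi_b.\tag{4}$$

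Together with the strong maximum principle, this gives uniqueness, the first two claims in (a), and $|\lambda+H(0)|\le\|g\|_\infty$.

If the gradient bound failed, we would have $\|\nabla u_i\|_\infty=|\nabla u_i(x_i)|=L_i^{\gamma'-1}$ with $1+\|g_i\|_\infty=o(L_i^{\gamma'})$. The functions $L_i^{2-\gamma'}u_i(x_i+y/L_i)$ would contradict Lemma 1.

Existence follows by continuation along $tg$, $0\le t\le1$. Indeed, for $p>N$ the linearization $(w,c)\mapsto-\Delta w+b\cdot\nabla w+c$ is injective and Fredholm of index zero from $\{w\in W^{2,p}:\int w=0\}\times\mathbb R$ to $L^p$.

Compactness and uniqueness give (b), and then (4) gives (c). For (d), test the equation with $m_g$ and use (H). ∎

The next estimate is a localized form of [1, Proposition 2.3].

**Lemma 3.** *For $r\le1/8$,*

$$\|m_g\|_{L^\beta(B_r(x))}\le Cr^{-N/q}\int_{B_{2r}(x)}\big(1+r^{\gamma'}|\nabla u_g|^\gamma\big)m_g .$$

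*In particular, $\|m_g\|_\beta\le C(1+E(g))$.*

*Proof.* By scaling and (H), it suffices to prove $\|m\|_{L^\beta(B_1)}\le C\int_{B_2}(1+|b|)^{\gamma'}m$ when $m\geq0$ solves $\Delta m+\operatorname{div}(bm)=0$ in $B_2$.

Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$ and satisfy $\zeta+|\nabla\zeta|+|\Delta\zeta|\le C\zeta^{1/\gamma}$. A high power of a standard cutoff will do. We have

$$\Delta(\zeta m)=\operatorname{div}(2m\nabla\zeta-\zeta mb)+m(b\cdot\nabla\zeta-\Delta\zeta).$$

Convolution with the fundamental solution gives

$$\zeta m\le C\,\big(|x|^{1-N}\mathbf 1_{B_4}\big)*\big(\zeta^{1/\gamma}m(1+|b|)\big).$$

Define $s$ by $1/s=1/(\gamma\beta)+1/\gamma'$. Then $1/s-1/\beta=1/(\gamma'q)<1/N$. The inequalities of Young and Hölder yield

$$\|\zeta m\|_\beta\le C\|\zeta^{1/\gamma}m(1+|b|)\|_s\le C\|\zeta m\|_\beta^{1/\gamma}\Big(\int_{B_2}(1+|b|)^{\gamma'}m\Big)^{1/\gamma'}.\qquad∎$$

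**Lemma 4.** *If $g=V-W$ with $0\le W\le K(1+m_g^\alpha)$ and $\|m_g\|_\beta\le K$, then $\|m_g\|_\infty\le C(K)$.*

*Proof.* Let $S=\|m_g\|_\infty\ge1$. By Lemma 2(a), the drift is bounded by $CS^{\alpha/\gamma'}$. Apply (3) with $r=S^{-\alpha/\gamma'}/8$ and $s=\beta$. This gives $S\le CS^{N/(\gamma'q)}$, and we conclude by (2). ∎

Let $\mathcal W=\{W\in C(\mathbb T^N):W\ge0\}$, with the uniform metric. For $n\ge1$ put $l=(2n+1)^N$ and

$$\Psi_n(W)=\Big(\int W^qe^{-2\pi i\xi\cdot x}\,dx\Big)_{\xi\in\mathbb Z^N,\ 0<|\xi|_\infty\le n}\in\mathbb C^{l-1}.$$

**Lemma 5.** *There are $c_1,C_1>0$, independent of $n$, such that for $W\in\mathcal W$,*

$$\Psi_n(W)=0,\quad \|W\|_q\le c_1n^{\gamma'}\quad\Longrightarrow\quad\Lambda(-W)\ge-C_1(1+\|W\|_q).$$

*Proof.* Let $r=1/(8n)$. The product Fejér kernel $K_n$ is nonnegative, has integral $1$ and spectrum in $[-n,n]^N$, and is at least $cr^{-N}$ on $B_r$. Since $\Psi_n(W)=0$, we have $K_n*W^q\equiv\int W^q$. Hence $\|W\|_{L^q(B_r(x))}\le Cr^{N/q}\|W\|_q$ for all $x$.

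Cover the torus by balls of radius $r$ whose doubles have bounded overlap. Hölder's inequality and Lemma 3 on each ball give

$$\int Wm_{-W}\le C\|W\|_q\big(1+r^{\gamma'}E(-W)\big).$$

If $c_1$ is small, the term containing $E$ is absorbed in Lemma 2(d). ∎

## 3. The topology of sublevel sets

We use the Borsuk–Ulam theorem for circle actions [12]:

> Let $S^1$ act linearly on $\mathbb C^l$ and $\mathbb C^{l-1}$, with no nonzero vector fixed by the whole group. If $U\subset\mathbb C^l$ is a bounded invariant open neighbourhood of $0$, then every continuous equivariant map $\partial U\to\mathbb C^{l-1}$ has a zero.

All maps in this section are continuous. We write $D^j$ for the closed $j$-ball, with $\partial D^0=\emptyset$. The circle acts on $S^{2l-1}\subset D^{2l}\subset\mathbb C^l$ by scalar multiplication.

Let $X$ be a metric space with a continuous $S^1$-action and a fixed point $0$. Call a chain $Y_0\subset\dots\subset Y_l$ of invariant subsets *fillable* if, for $1\le i\le l$ and $0\le j\le2l$, every map $\partial D^j\to Y_{i-1}$ extends to a map $D^j\to Y_i$. These maps need not be equivariant.

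**Lemma 6.** *Let $Y_0\subset\dots\subset Y_l$ be fillable.*

* (a) *There is an equivariant map $S^{2l-1}\to Y_l$.*
* (b) *Let $\Psi:X\to\mathbb C^{l-1}$ be equivariant for a linear action without nonzero fixed vectors. Let $\mathcal N:X\to[0,\infty)$ be invariant with $\mathcal N(0)=0$, and let $r>0$. Suppose that $0\in Y_0$ and that some equivariant $h:S^{2l-1}\to Y_0$ avoids $\{\Psi=0,\ \mathcal N\le r\}$. Then $Y_l$ contains a point with $\Psi=0$ and $\mathcal N=r$.*

*Proof.* (a) The hemisphere $\{(z',t)\in\mathbb C^{i-1}\times[0,\infty):|z'|^2+t^2=1\}$ is a $(2i-2)$-cell with boundary $S^{2i-3}$. Every point of $S^{2i-1}\setminus S^{2i-3}$ is uniquely of the form $\zeta z$, with $\zeta\in S^1$ and $z$ in the open cell. Given an equivariant $h:S^{2i-3}\to Y_{i-1}$, extend it over the cell with values in $Y_i$, and set $h(\zeta z)=\zeta h(z)$. This is a continuous equivariant map $S^{2i-1}\to Y_i$. Induct, starting from the empty map.

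(b) Set $h(0)=0$ and $A_i=S^{2l-1}\cup(D^{2l}\cap\mathbb C^i)$. Use the same procedure with the $(2i-1)$-cells $\{(z',t)\in\mathbb C^{i-1}\times[0,\infty):|z'|^2+t^2\le1\}$, whose boundaries lie in $A_{i-1}$. It extends $h$ successively to equivariant maps $A_i\to Y_i$, and finally to $h:D^{2l}\to Y_l$.

The map $\Psi\circ h$ vanishes at a boundary point $z$ of $U=\{|z|<1:\mathcal N(h(z))<r\}$. The hypothesis excludes $|z|=1$, so $\mathcal N(h(z))=r$. ∎

For given $n$, let $e^{2\pi i\theta}$ act on functions on $\mathbb T^N$ by translation through $\theta\nu_n$, where

$$\nu_n=(1,\,2n+1,\dots,(2n+1)^{N-1}).$$

Then $\Psi_n$ is equivariant with weights $\xi\cdot\nu_n$, and none of these weights is zero.

If $f$ is bounded, Lemma 2(b) and Schauder's theorem give a fixed point of $Z\mapsto f(m_{V-\kappa Z})$ for every $\kappa$, which proves Theorem A. So assume that $f$ is unbounded. Let $F(s)=\int_0^sf$ and $F^*(z)=\sup_{s\ge0}(sz-F(s))$. The function $F^*$ is finite, convex and nondecreasing. Moreover $F^*(0)=0$, and $F^*(z)\ge cz^q-C$ for $z\ge0$.

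On $\mathcal W$ define

$$J_\kappa(Z)=\frac1\kappa\Lambda(V-\kappa Z)+\int F^*(Z),$$

a form of the dual functional of Lasry and Lions [13]. Call a level $c$ *obstructed* for $J_\kappa$ if, for some $j\ge0$, a map $\partial D^j\to\{J_\kappa<c\}$ has no extension $D^j\to\{J_\kappa<c\}$. For $j=0$ this means that the sublevel set is empty.

**Proposition 7.** *For every $\kappa>0$, $J_\kappa$ has an obstructed level. Under (1), it has arbitrarily large obstructed levels.*

*Proof.* Let $J^0$ be $J_\kappa$ with $V$ replaced by $0$. It is translation invariant. With $\delta=\max V/\kappa$, Lemma 2(a) gives

$$\{J^0<c-\delta\}\subset\{J_\kappa<c\}\subset\{J^0<c\}.\tag{5}$$

Put $r_n=c_1n^{\gamma'}/\kappa$. By Lemma 5, there are $c_2,C_2>0$ independent of $n$ such that

$$J^0(Z)\ge c_2\|Z\|_q^q-C_2\qquad\text{if }\Psi_n(Z)=0\text{ and }\|Z\|_q\le r_n.\tag{6}$$

Fix $c_0>\max(J^0(0),0)$. We claim that the following two statements cannot both hold:

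* (I) no level $c\ge c_0$ is obstructed;
* (II) for each $n$ there is an equivariant map $S^{2l-1}\to\{J^0<-C_2\}$.

By (I) and (5), the chain $Y_i=\{J^0<c_0+i\delta\}$ is fillable. By (II) and (6), Lemma 6(b) applies with $\mathcal N=\|\cdot\|_q$ and $r=r_n$. Using (6) again, we obtain

$$c_2(c_1/\kappa)^qn^{\gamma'q}-C_2<c_0+\delta(2n+1)^N .$$

For large $n$ this contradicts (2), which proves the claim.

If no level at all were obstructed, then (I) would hold. So would (II), by Lemma 6(a) for the chain $\{J^0<-C_2-(l-i)\delta\}$. This proves the first assertion.

It remains to show that (1) implies (II). Test the equation for $u_{-W}$ with $\phi^{\gamma'}$, where $\phi$ is a standard cutoff supported in $B_r(x)$ and $r\le1/8$. By (H) and Young's inequality,

$$\Lambda(-W)\le C_0r^{-\gamma'}-\inf_{B_r(x)}W.\tag{7}$$

Fix $n$ and let $\tau=2C_0\sqrt l\,r^{-\gamma'}/\kappa$. Choose $Z_r\in\mathcal W$ supported in $B_{2r}$, with $Z_r\le\tau$ everywhere and $Z_r=\tau$ on $B_r$. Define

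$$h(z)=\sum_{j:\,z_j\ne0}|z_j|\,\Big(\frac{z_j}{|z_j|}\cdot Z_r\Big),\qquad z\in S^{2l-1},$$

where the dot denotes the action. This map is continuous and equivariant. Some $|z_j|$ is at least $l^{-1/2}$, so (7) gives

$$J^0(h(z))\le-C_0r^{-\gamma'}/\kappa+Clr^NF^*(l\tau).$$

By (1), there is a sequence $s\to\infty$ with $s=o(f(s)^{N/\gamma'})$. Choose $r$ so that $l\tau=f(s)$. Then $F^*(l\tau)\le sf(s)=o(r^{-N-\gamma'})$. Hence $\max J^0\circ h\to-\infty$. ∎

## 4. Proof of Theorem A

**Proposition 8.** *Suppose $c_*$ is obstructed for $J_{\kappa_0}$. There are $\kappa_1\in(0,\kappa_0)$ and $\bar c<\infty$ such that, for almost every $\kappa\in(\kappa_1,\kappa_0)$, $(P_\kappa)$ has a solution with $c_*\le J_\kappa(f(m))\le\bar c$.*

*Proof.* **Step 1: truncated min-max levels.** By Lemma 2(c),(d), and since $V\ge C_H$,

$$-\partial_\kappa J_\kappa(Z)\ge\frac{E(V-\kappa Z)}{C_H\kappa^2}\ge0.\tag{8}$$

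Let $h_0:\partial D^j\to\{J_{\kappa_0}<c_*\}$ be a map with no extension into that set. By compactness, there is $\kappa_1<\kappa_0$ with $J_{\kappa_1}\circ h_0<c_*$.

For large integers $M$, let $\mathcal W_M=\{Z\in\mathcal W:Z\le M\}$, and let $\Gamma_M$ be the set of continuous extensions $h:D^j\to\mathcal W_M$ of $h_0$. It is nonempty by convexity. Put

$$c_M(\kappa)=\inf_{h\in\Gamma_M}\max J_\kappa\circ h,\qquad\kappa_1\le\kappa\le\kappa_0.$$

These levels are nonincreasing in $\kappa$ and in $M$. Hence $c_*\le c_M\le\bar c$, with $\bar c$ independent of $M$. By Fatou's lemma,

$$\int_{\kappa_1}^{\kappa_0}\liminf_{M\to\infty}|c_M'|\,d\kappa\le\bar c-c_*.$$

For almost every $\kappa$ there is therefore a number $K$ with $|c_M'(\kappa)|\le K$ for infinitely many $M$. Fix such $\kappa,K,M$, and write $c=c_M(\kappa)$.

**Step 2: descent.** For $Z\in\mathcal W_M$ put $m[Z]=m_{V-\kappa Z}$ and $TZ=\min(f(m[Z]),M)$. For $s>0$, the unique minimizer of $F^*(z)-sz$ on $[0,M]$ is $\min(f(s),M)$. Therefore

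$$G(Z):=\int\big(F^*(Z)-m[Z]Z\big)-\int\big(F^*(TZ)-m[Z]\,TZ\big)\ge0.$$

By Lemma 2(b) and weak-$*$ compactness, $Z\mapsto m[Z]$ is uniformly continuous on $\mathcal W_M$. Lemma 2(c) and the convexity of $F^*$ give

$$J_\kappa\big(Z+t(TZ-Z)\big)\le J_\kappa(Z)-tG(Z)+t\eta(t),\qquad0\le t\le1.\tag{9}$$

Here $\eta$ is nondecreasing and independent of $Z$, and $\eta(0+)=0$.

For small $\varepsilon>0$ choose $h\in\Gamma_M$ with $\max J_{\kappa-\varepsilon}\circ h\le c+(K+2)\varepsilon$. We claim that its image contains a point $Z_\varepsilon$ with

$$J_\kappa(Z_\varepsilon)\ge c-2\varepsilon,\qquad G(Z_\varepsilon)\le(K+3)\sqrt\varepsilon+\eta(\sqrt\varepsilon).\tag{10}$$

Suppose not. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ below $c-2\varepsilon$ and to $1$ above $c-\varepsilon$. Move each point $Z$ of the image as in (9), with $t=\sqrt\varepsilon\,\chi(J_\kappa(Z))$. For small $\varepsilon$ this leaves $h_0$ unchanged. We obtain an element of $\Gamma_M$ on which $J_\kappa\le c-\varepsilon$, a contradiction.

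**Step 3: the limit $\varepsilon\to0$.** Along a subsequence, $Z_\varepsilon\to Z$ weakly-$*$, and $m[Z_\varepsilon]\to m:=m_{V-\kappa Z}$ uniformly. Put $Z^*=\min(f(m),M)$. Since $G(Z_\varepsilon)\to0$,

$$\lim\int F^*(Z_\varepsilon)-\int mZ=\int\big(F^*(Z^*)-mZ^*\big).$$

Weak lower semicontinuity and uniqueness of the pointwise minimizer imply $Z=Z^*$. It follows that $\int F^*(Z_\varepsilon)\to\int F^*(Z)$, so $J_\kappa(Z)=c$.

Also $J_{\kappa-\varepsilon}(Z_\varepsilon)-J_\kappa(Z_\varepsilon)\le(K+4)\varepsilon$. By (8), the mean value theorem and Lemma 2(b),

$$E(V-\kappa Z)\le C_H\kappa_0^2(K+4).$$

**Step 4: removing the truncation.** Lemmas 3 and 4 now bound $\|m\|_\infty$ independently of $M$. Taking $M$ large, we get $Z=f(m)$. Since $m$ is positive and Hölder continuous, Schauder estimates give $u\in C^2$. ∎

*Proof of Theorem A.* By Propositions 7 and 8, each $\kappa_0>0$ is the right endpoint of an open interval in which $(P_\kappa)$ is solvable almost everywhere. The union $O$ of these intervals is the union of countably many of them. The intervals attached to distinct points outside $O$ are disjoint, so $(0,\infty)\setminus O$ is countable. This proves existence for almost every $\kappa$.

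Under (1), repeat the argument with obstructed levels above $i$, for each $i\in\mathbb N$. For almost every $\kappa$ we get solutions with

$$i\le J_\kappa(f(m_i))\le\Lambda(V)/\kappa+\int m_if(m_i).\qquad∎$$

## 5. Proof of Theorem B, case 1

Fix $\kappa_0>0$ and an arbitrarily large obstructed level $c_*$. Proposition 8 gives a sequence of solutions with $\kappa\to\kappa_0$ and

$$c_*\le\frac\lambda\kappa+\frac1q\int m^\beta\le\bar c.\tag{11}$$

We omit the sequence index. It suffices to show that $\int m^\beta$ is bounded. Lemmas 4 and 2 then yield a limit that solves $(P_{\kappa_0})$ and satisfies (11). Since $\lambda\le\Lambda(V)$ and $c_*$ is arbitrarily large, the theorem follows.

Suppose instead that $\int m^\beta\to\infty$, so that $\mu:=-\lambda\to\infty$. Let

$$L=\mu^{1/\gamma'},\qquad d=N-\gamma'/\alpha\in(0,1).$$

On $\mathbb R^N/L\mathbb Z^N$ define

$$v(y)=L^{2-\gamma'}u(y/L),\qquad\rho(y)=(\kappa/\mu)^{1/\alpha}m(y/L),\qquad V_L(y)=V(y/L)/\mu.$$

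With $b=\nabla H_L(\nabla v)$ and $\mathcal L=-\Delta+b\cdot\nabla$, we have

$$-\Delta v+H_L(\nabla v)=1+V_L-\rho^\alpha,\qquad\int\rho\,\mathcal L\phi=0\quad\text{for all }\phi\in W^{2,2}.$$

Consequently

$$\mathcal Lv=1+V_L-\rho^\alpha+\big(b\cdot\nabla v-H_L(\nabla v)\big).\tag{12}$$

By scaling and (11),

$$\mathsf M:=\int\rho=\kappa^{1/\alpha}L^d,\qquad\int\rho^\beta=(q+o(1))\mathsf M.\tag{13}$$

We will find hyperplanes near which $\rho$ is negligible, cut the torus along them, and apply a Pohozaev identity.

**Step 1: a local bound.** Let $S=\rho^{\alpha/\gamma'}+|\nabla v|^{\gamma-1}$. We claim that

$$S(y)^{\gamma'-d}\le C\Big(1+\int_{B_2(y)}\rho^\beta\Big).\tag{14}$$

Otherwise there are points $y$ with $S(y)\to\infty$ and $\int_{B_2(y)}\rho^\beta=o(S(y)^{\gamma'-d})$. We use the doubling argument of [14]. Let $R=S(y)/4$ and start from $z=y$. Whenever $B_{R/S(z)}(z)$ contains a point where $S>2S(z)$, move $z$ to that point. The process stops after a total displacement of at most $1/2$.

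With $s=S(z)$, put

$$\tilde v=s^{2-\gamma'}v(z+\cdot/s),\qquad\tilde\rho=s^{-\gamma'/\alpha}\rho(z+\cdot/s).$$

The corresponding function $\tilde S$ satisfies $\tilde S(0)=1$ and $\tilde S\le2$ on $B_R$. Also $\int_{B_R}\tilde\rho^\beta\le s^{d-\gamma'}\int_{B_2(y)}\rho^\beta\to0$. By (3), $\tilde\rho\to0$ locally uniformly. Lemma 1, with Hamiltonians $H_{Ls}$, gives $\nabla\tilde v(0)\to0$. This contradicts $\tilde S(0)=1$ and proves (14).

Cover the torus by balls $B_1(y^j)$ such that the balls $B_4(y^j)$ have bounded overlap. Put $e_j=\int_{B_4(y^j)}\rho^\beta$, so that $\sum e_j\le CL^d$. Since $|\nabla v|\le S^{\gamma'-1}$ and $d<1$, (14) gives

$$|\nabla v|\le C(1+e_j)\quad\text{on }B_2(y^j).\tag{15}$$

Call $j$ *bad* if $e_j>\varepsilon_0$, and let $\mathcal B$ be the union of the bad balls $B_1(y^j)$. For a small fixed $\varepsilon_0$, (15) and (3) show that

$$\rho^\alpha\le1/4\quad\text{and}\quad|\nabla v|\le C\qquad\text{outside }\mathcal B.\tag{16}$$

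**Step 2: a hyperplane with negligible density.** Let

$$g_t(y)=\big(1+L^2\sin^2(\pi(y_1-t)/L)\big)^{1/2}.$$

Its first and second derivatives are uniformly bounded, and it is comparable to $1+\operatorname{dist}(y,\Pi)$, where $\Pi=\{y_1=t\}$. Averaging over $t\in[0,L]$, we find $t$ such that $g=g_t$ satisfies

$$\sum_j\frac{e_j}{g(y^j)}\le CL^{d-1}\log L.\tag{17}$$

In particular $\operatorname{dist}(\Pi,\mathcal B)\to\infty$.

Fix $y^0$ within distance $2$ of $\Pi$, and put

$$\psi_\sigma=v-v(y^0)+\sigma\big(g-g(y^0)\big),\qquad0<\sigma<\sigma_0.$$

If $\sigma_0$ is a small constant and $L$ is large, then (12), (16) and (H) give

$$\mathcal L\psi_\sigma\ge1/2\quad\text{and}\quad|\nabla\psi_\sigma|\le C_3\qquad\text{outside }\mathcal B.$$

Let $K=L^{(1-d)/2}$. If $|\psi_\sigma|\le K$ somewhere in a bad ball $B_1(y^j)$, then $|\psi_\sigma(y^j)|\le CKe_j$ by (15). This confines $\sigma$ to an interval of length at most $CKe_j/g(y^j)$. By (17), the total length of these intervals tends to $0$. We can therefore choose $\sigma$ so that $\psi=\psi_\sigma$ satisfies $|\psi|>K$ on $\mathcal B$.

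Let $a=1/(4C_3^2)$ and $\chi(s)=(e^{-a|s|}-e^{-aK})_+$. Test the equation for $\rho$ with $\int_0^\psi\chi$. This gives

$$\frac12\int\rho\,\chi(\psi)\le\int\rho\,\chi(\psi)\,\mathcal L\psi=\int\rho\,\chi'(\psi)|\nabla\psi|^2\le\frac14\int\rho\,\big(\chi(\psi)+e^{-aK}\big).$$

Hence $\int\rho\,\chi(\psi)\le\mathsf Me^{-aK}$. Since $\chi(\psi)\ge c$ on $B_1(y^0)$, (3) yields

$$\rho\le C\mathsf M\exp\big(-aL^{(1-d)/2}\big)\quad\text{within distance }2\text{ of }\Pi.\tag{18}$$

**Step 3: the Pohozaev identity.** Choose a smooth $L$-periodic function $\xi(y_1)$ with $\xi'=1$ at distance at least $1$ from $\Pi$, and with $|\xi|+|\xi'|+|\xi''|\le CL$. We have $v\in W^{3,2}$ and $\mathcal L\partial_1v=\partial_1(V_L-\rho^\alpha)$. Testing with $\xi\,\partial_1v$ gives

$$0=\int\rho\,\xi\,\partial_1V_L+\int\xi'\Big(\frac{\rho^\beta}q+\rho\,b_1\partial_1v-2\rho\,\partial_{11}v\Big)-\int\rho\,\xi''\partial_1v .$$

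The first integral is $O(\mathsf M/\mu)$. Near $\Pi$, the gradient $\nabla v$ is bounded by (16), and $D^2v$ is bounded in $L^2$ on unit balls by elliptic estimates. So by (18) we may replace $\xi'$ by $1$ and $\xi''$ by $0$, with error $o(\mathsf M)$.

Repeat Steps 2 and 3 for each coordinate and sum. Using (13) and $\int\rho\,\Delta v=\int\rho\,b\cdot\nabla v$, we get

$$\int\rho\,b\cdot\nabla v=(N+o(1))\mathsf M.\tag{19}$$

On the other hand, integrating (12) against $\rho$ gives

$$\int\rho\,\big(b\cdot\nabla v-H_L(\nabla v)\big)=(1/\alpha+o(1))\mathsf M.\tag{20}$$

By (H), it follows that $\int\rho|\nabla v|^\gamma=O(\mathsf M)$. The hypothesis on $H$ gives $|p\cdot\nabla H_L-\gamma H_L|\le\varepsilon|p|^\gamma+C_\varepsilon L^{-\gamma'}$ for every $\varepsilon>0$. So by (19) the left side of (20) equals $(N/\gamma'+o(1))\mathsf M$. This forces $\alpha=\gamma'/N$, a contradiction. ∎

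## 6. Proof of Theorem B, case 2

By the Hopf–Cole transformation, $\Lambda(g)$ is now the principal eigenvalue of $-2\Delta+g$. A positive solution of

$$-2\Delta\varphi+(V+\mu)\varphi=\kappa\varphi^{2\alpha+1}\tag{21}$$

with $\mathsf M(\varphi):=\int\varphi^2=1$ gives the solution $(-2\log\varphi,-\mu,\varphi^2)$ of $(P_\kappa)$.

We penalize the mass constraint, in the spirit of [15], and obtain compactness from a Morse index bound, as in [16]. We use two published results.

* **Index of min-max critical points** [17]. Let $\Phi$ be a $C^2$ functional on a Hilbert space that satisfies the Palais–Smale condition and has Fredholm Hessians. Let $c=\inf_h\max\Phi\circ h$, taken over the continuous extensions to $D^j$ of a map $h_0$ on $\partial D^j$. If $c>\max\Phi\circ h_0$, then $\Phi$ has a critical point at level $c$ with Morse index at most $j$.
* **The Gidas–Spruck theorem** [18]. For $0<\alpha<2/(N-2)_+$, the equation $-\Delta w=w^{2\alpha+1}$ has no positive solution on $\mathbb R^N$.

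By rescaling at a maximum point, the second result shows that positive solutions of (21) with $\mu\ge0$ satisfy

$$\|\varphi\|_\infty^{2\alpha}\le C_4(1+\mu),\qquad C_4=C_4(N,\alpha,\kappa,V).\tag{22}$$

**Step 1: penalized critical points.** Let $\theta(t)=\log(1+e^t)$, so that $t_+\le\theta(t)\le t_++1$. On $H^1(\mathbb T^N)$ define

$$\Phi_R(\varphi)=\int\Big(2|\nabla\varphi|^2+V\varphi^2-\frac\kappa\beta\varphi_+^{2\beta}\Big)+\theta\big(R(\mathsf M-1)\big),$$

$$G_R(\varphi)=\int\Big(2|\nabla\varphi|^2-\frac\kappa\beta\varphi_+^{2\beta}\Big)+R(\mathsf M-1)_+ .$$

The functional $G_R$ is translation invariant. With $\delta=\max V+1$,

$$G_R\le\Phi_R\le G_{R+\delta}+\delta.\tag{23}$$

The functional $\Phi_R$ is $C^2$, and its gradient is a compact perturbation of an isomorphism. Moreover,

$$2\beta\,\Phi_R(\varphi)-\Phi_R'(\varphi)\varphi\ge2\alpha\int\big(2|\nabla\varphi|^2+V\varphi^2\big)-2R.$$

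Hence $\Phi_R$ satisfies the Palais–Smale condition and has Fredholm Hessians.

Put $W=W_\varphi=\kappa\varphi_+^{2\alpha}\in L^q$. Suppose that $\Psi_n(W)=0$, $\|W\|_q\le c_1n^2$ and $R\ge C_1(1+c_1n^2)$. Mollifying $W^q$ preserves $\|W\|_q$ and the condition $\Psi_n=0$. So Lemma 5 gives

$$\int\big(2|\nabla\varphi|^2-W\varphi^2\big)\ge-B\,\mathsf M,\qquad B=C_1(1+\|W\|_q)\le R.$$

Since $-B\mathsf M+R(\mathsf M-1)_+\ge-B$, we obtain

$$G_R(\varphi)\ge\frac{\kappa^{1-q}}q\|W\|_q^q-B\ge c_5\|W\|_q^q-C_5,\tag{24}$$

with $c_5,C_5>0$ independent of $n$ and $R$.

Fix $c_0>1+2\kappa C_4/q$. By (2), we can fix $n$ with $c_5(c_1n^2)^q-C_5\ge c_0+l\delta$. For large $R$ consider the chain

$$Y_i=\{G_{R+(l-i)\delta}<c_0+i\delta\},\qquad0\le i\le l.$$

The set $Y_0$ contains $0$ and all large positive constants. Map $S^{2l-1}$ to one such constant with $\|W_\varphi\|_q>c_1n^2$; this map is equivariant. If the chain were fillable, Lemma 6(b), applied with $\Psi_n(W_\varphi)$, $\mathcal N=\|W_\varphi\|_q$ and $r=c_1n^2$, would contradict (24).

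So for some $i$ and some $1\le j\le2l$, there is a map $\partial D^j\to Y_{i-1}$ with no extension into $Y_i$. By (23),

$$Y_{i-1}\subset\{\Phi_{R+(l-i)\delta}<c_0+i\delta\}\subset Y_i,$$

so the min-max theorem applies. After renaming $R$, we have a sequence $R\to\infty$ and critical points $\varphi$ of $\Phi_R$ with $\Phi_R(\varphi)\ge c_0$ and Morse index at most $2l$. The number $l$ does not depend on $R$.

These critical points are nonzero, since $\Phi_R(0)\le1$. Testing with the negative part and applying the strong maximum principle shows that they are positive. They solve (21) with

$$\mu=R\,\theta'\big(R(\mathsf M-1)\big)\in(0,R),\qquad\text{that is,}\qquad\mathsf M=1+\frac1R\log\frac\mu{R-\mu}.\tag{25}$$

The Hessian differs from twice the linearization of (21) by a term of rank one. That linearization therefore has Morse index at most $2l+1$.

**Step 2: $\mu$ is bounded.** Suppose that $\mu\to\infty$. The function $w(y)=(\kappa/\mu)^{1/(2\alpha)}\varphi(\sqrt{2/\mu}\,y)$ solves

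$$-\Delta w+Uw=w^{2\alpha+1},\qquad1\le U\le2,$$

on a large torus. By (22), $w$ and $\nabla w$ are uniformly bounded. For Lipschitz $\eta$, testing with $w\eta^2$ gives

$$\int\big(|\nabla(w\eta)|^2+Uw^2\eta^2\big)=\int\big(w^{2\beta}\eta^2+w^2|\nabla\eta|^2\big).$$

So the linearized quadratic form $Q$ satisfies

$$Q(w\eta)=\int w^2|\nabla\eta|^2-2\alpha\int w^{2\beta}\eta^2\le(1+2\alpha)\int w^2|\nabla\eta|^2-2\alpha\int w^2\eta^2.$$

Let $y_0\in\Omega:=\{w^{2\alpha}\ge1/2\}$. Take $\eta=(e^{-a|y-y_0|}-e^{-ar})_+$, with $2(1+2\alpha)a^2=\alpha$. Then

$$Q(w\eta)\le-\alpha\int w^2\eta^2+Cr^Ne^{-2ar}<0$$

for a large fixed $r$, because $w$ is bounded below on a fixed neighbourhood of $y_0$.

By the index bound, $\Omega$ contains at most $2l+1$ points at mutual distance greater than $2r$. Hence $|\Omega|\le C$. Consequently

$$\int w^2\le\int w^{2\beta}\le\frac12\int w^2+C,$$

and $\mathsf M\le C\mu^{1/\alpha-N/2}\to0$. But (25) gives $\mathsf M\ge1-R^{-1}\log R$, a contradiction.

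**Step 3: the limit.** Since $\mu$ is bounded, (25) gives $\mathsf M<1$ for large $R$. By (21) and (22),

$$c_0\le\Phi_R(\varphi)\le\frac\kappa q\int\varphi^{2\beta}+1\le\frac{\kappa C_4}q(1+\mu)+1.$$

The choice of $c_0$ forces $\mu\ge1$, and then (25) gives $\mathsf M\to1$. By (22) and elliptic estimates, a subsequence converges in $C^2$ to a positive solution of (21) with $\mathsf M=1$ and $\frac\kappa q\int\varphi^{2\beta}\ge c_0-1$. Since $c_0$ can be taken arbitrarily large, Theorem B follows. ∎

## 7. Proof of Theorem C

We show that a concentrated solution has mass slightly below the critical mass at the minimum of $V$, and slightly above it at the maximum. Compare the solutions with mass near the critical value in [6].

Suppose that solutions exist along a sequence $A\to\infty$. Uniqueness of the invariant density gives $m=ce^{-u}$. Put $\omega=2/\sqrt3$ and $a^2=A/(8\pi^2)$. The function

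$$w(x)=(\kappa/2)^{1/4}(2\pi)^{-1/2}\sqrt{m(x/2\pi)}$$

is positive and $2\pi$-periodic. For some $\nu\in\mathbb R$ it satisfies

$$-w''+\big(a^2(1-\cos x)-\nu\big)w=w^5,\qquad\int w^2=\sqrt{\kappa/2}=\pi/\omega .$$

**Rescaling.** The number $\nu$ is the principal eigenvalue of $-\partial_x^2+a^2(1-\cos x)-w^4$. A test function of width $a^{-1/2}$ gives $\nu\le Ca$.

Let $k=\max w^2=w(x_0)^2$ with $|x_0|\le\pi$, and let $\varepsilon=a^2/k^4$. At least half the mass lies in $\{|x|\ge c/k\}$. Testing the equation with $w$ therefore gives

$$ca^2k^{-2}\le a^2\int(1-\cos x)w^2\le C(a+k^2).$$

So $\varepsilon$ is bounded and $k\to\infty$.

The function $v(t)=k^{-1/2}w(x_0+t/k)$, $|t|\le\pi k$, satisfies $0<v\le v(0)=1$, $\int v^2=\pi/\omega$, and

$$v''=(U-v^4)v,\qquad U(t)=\varepsilon k^2\big(1-\cos(x_0+t/k)\big)-\nu/k^2 .$$

We have $U(0)\le1$ and $\min U\ge-C\sqrt\varepsilon$. Hence

$$\varepsilon k^2(1-\cos x_0)\le C,\qquad|U'(0)|\le C\sqrt\varepsilon,\qquad U''(t)=\varepsilon\cos(x_0+t/k).\tag{26}$$

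Define

$$P=Uv^2-(v')^2-\tfrac13v^6,\qquad D=(v'/v)^2+\tfrac13v^4=U-P/v^2>0,$$

and define $\vartheta\in(0,\pi)$ by $\cot\vartheta=\sqrt3\,v'/v^3$. Direct differentiation gives

$$P'=U'v^2,\qquad\vartheta'=\omega\Big(v^2-\frac P{2D}\Big).\tag{27}$$

After passing to a subsequence, one of two cases occurs.

**Case 1: $\varepsilon\to\varepsilon_0>0$.** By (26), $kx_0$ is bounded. Along a subsequence, $U$ converges locally to $\frac{\varepsilon_0}2(t-t_0)^2+c$, and $U\ge2$ outside a fixed interval. The maximum principle gives $v\le Ce^{-|t|}$.

So $v$ converges to a positive solution on $\mathbb R$ with mass $\pi/\omega$, and (27) holds for the limit. Its function $P$ vanishes at $\pm\infty$, decreases for $t<t_0$ and increases for $t>t_0$. Hence $P<0$, and

$$\pi\ge\int\vartheta'>\omega\int v^2=\pi,$$

a contradiction.

**Case 2: $\varepsilon\to0$.** Along a subsequence, $U$ converges locally to a constant, and $v$ converges locally to an $L^2$ solution $v_0$ with $v_0(0)=1$ and $v_0'(0)=0$. For this limit $P\equiv0$. So the constant is $1/3$, and $v_0^2=\operatorname{sech}\omega t$.

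The limit carries the whole mass $\pi/\omega$. Also $v$ is uniformly Lipschitz, because $v''\ge-C$ and $0<v\le1$. Hence there is a fixed $t_1$ such that eventually $v^4\le1/24$ for $t_1\le|t|\le\pi k$.

Let $T=\varepsilon^{-1/4}=k/\sqrt a$. By (26), $U\to1/3$ uniformly on $|t|\le3T$. Thus $v''\ge v/4$ for $t_1\le|t|\le3T$, and comparison gives

$$v(s)\le Cv(t)e^{-(s-t)/2}+e^{-T/2},\qquad0\le t\le s\le2T,\tag{28}$$

with the symmetric bound on the negative side. In particular $v\le Ce^{-|t|/2}$ on $|t|\le T+1$, and $P(\pm T)=O(e^{-T})$.

It follows that $\int_{-T}^TU'v^2=O(e^{-T})$. On this interval, $U'(t)=U'(0)+\varepsilon t(\cos x_0+o(1))$ uniformly. Since $\int tv_0^2=0$, we obtain $\varepsilon k\sin x_0=U'(0)=o(\varepsilon)$. So $k\sin x_0\to0$, and we may assume $\cos x_0\to\sigma\in\{1,-1\}$.

Integrating $P'$ from $\pm T$ and using (28), we find

$$|P(t)|\le C\varepsilon(1+|t|)v(t)^2+Ce^{-T}\qquad(|t|\le T),$$

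and, for each fixed $t$,

$$P(t)/\varepsilon\to-\sigma P_0(t),\qquad P_0(t)=\int_{|t|}^\infty s\,v_0(s)^2\,ds>0 .$$

Let $t_-<0<t_+$ be the points nearest to $0$ where $v=\varepsilon$. Then $|t_\pm|\le C\log(1/\varepsilon)$, so $D\to1/3$ uniformly on $[t_-,t_+]$. Hence $v'/v\to\mp1/\sqrt3$ at $t_\pm$, which gives $\vartheta(t_+)-\vartheta(t_-)=\pi+O(\varepsilon^2)$. By (27) and dominated convergence,

$$\int_{t_-}^{t_+}v^2=\frac\pi\omega-\frac32\,\sigma\varepsilon\int_{\mathbb R}P_0+o(\varepsilon).\tag{29}$$

If $\sigma=-1$, this exceeds the total mass $\pi/\omega$, which is impossible.

If $\sigma=1$, then $kx_0\to0$, so $\min U\to1/3$. On the complementary arc we have $v''\ge v/4$, with boundary values $\varepsilon$. That arc therefore carries mass $O(\varepsilon^2)$. By (29) the total mass is less than $\pi/\omega$, again a contradiction. ∎

## References

1. M. Cirant, *Stationary focusing mean-field games*, Comm. PDE 41 (2016), 1324–1346.
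2. M. Cirant, A. Cosenza, G. Verzini, *Ergodic mean field games: existence of local minimizers up to the Sobolev critical case*, arXiv:2301.11692.
3. A. Cesaroni, M. Cirant, *Concentration of ground states in stationary mean-field games systems*, Anal. PDE 12 (2019).
4. M. Cirant, F. Kong, J. Wei, X. Zeng, *Critical mass phenomena and blow-up behavior of ground states in stationary second order mean-field games systems with decreasing cost*, arXiv:2405.05484.
5. F. Kong, Y. Tong, X. Zeng, *Mountain-pass solutions for second-order ergodic mean-field game systems*, arXiv:2604.01662.
6. B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, *Normalized concentrating solutions to nonlinear elliptic problems*, arXiv:1910.03961.
7. M. Struwe, Manuscripta Math. 32 (1980); A. Bahri, H. Berestycki, Trans. AMS 267 (1981); P. Rabinowitz, Trans. AMS 272 (1982).
8. L. Guth, *Minimax problems related to cup powers and Steenrod squares*, GAFA 18 (2009).
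9. M. Struwe, Acta Math. 160 (1988); L. Jeanjean, Proc. Roy. Soc. Edinburgh A 129 (1999).
10. A. Bensoussan, *Perturbation Methods in Optimal Control*, Wiley, 1988.
11. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
12. E. Fadell, S. Husseini, P. Rabinowitz, *Borsuk–Ulam theorems for arbitrary $S^1$ actions and applications*, Trans. AMS 274 (1982).
13. J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007).
14. P. Poláčik, P. Quittner, P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007).
15. B. Buffoni, M. Esteban, É. Séré, *Normalized solutions to strongly indefinite semilinear equations*, Adv. Nonlinear Stud. 6 (2006).
16. D. Pierotti, G. Verzini, *Normalized bound states for the nonlinear Schrödinger equation in bounded domains*, Calc. Var. PDE 56 (2017).
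17. A. Lazer, S. Solimini, Nonlinear Anal. 12 (1988); N. Ghoussoub, *Duality and Perturbation Methods in Critical Point Theory*, Cambridge, 1993, Chapter 10.
18. B. Gidas, J. Spruck, *Global and local behavior of positive solutions of nonlinear elliptic equations*, Comm. Pure Appl. Math. 34 (1981).
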